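\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} \textit{#2}}

\title[Gyrokinetic equations in a twisted field]{Well-posedness and quasineutral limit of the gyrokinetic equations in a twisted magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gyrokinetics; quasineutral limit; subelliptic estimates; velocity averaging}
\subjclass[2020]{Primary: 35Q83; Secondary: 35H20, 82D10}

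\begin{document}

\begin{abstract}
We prove that the collisionless electromagnetic gyrokinetic equations with linearized long-wavelength polarization are locally well-posed in Sobolev spaces, in the full five-dimensional phase space and including the quasineutral case. The hypothesis on the magnetic field is that the planes orthogonal to it are bracket generating. The data may be large, no Penrose stability condition is imposed, and no derivative is lost. The existence time is uniform in the Debye length $\lambda$, and we justify the limit $\lambda\to0$, with the rate $\lambda^2$ when the boundary is a magnetic surface. If instead the orthogonal planes are tangent to the level sets of a function, the quasineutral electrostatic equations with a drift-kinetic species are ill-posed. For an analytic tokamak field, these equations are therefore well-posed exactly when the parallel current does not vanish identically.
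\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the ``full-$f$'' gyrokinetic equations, which govern the slow dynamics of a plasma confined by a strong magnetic field $B$. The unknowns are the distribution functions $f_\sigma(t,x,p,\mu)$ of finitely many species and the potentials $\Phi=(\phi,A)(t,x)$. Here $x\in\Omega$ is the gyrocenter, $p\in\R$ the parallel momentum, and $\mu\geq0$ the magnetic moment. With $z=(x,p)$, $b=B/|B|$ and $\nabla_\perp=\nabla-b\,(b\cdot\nabla)$, the equations are
\begin{equation}\label{GK}
\begin{cases}
\partial_tf_\sigma+F_\sigma[\Phi]\cdot\nabla_zf_\sigma=0,\\
-\lambda^2\Delta\phi-\nabla\cdot(n_1\nabla_\perp\phi)+c_1\phi=\rho[f]+\rho_b,\\
-\nabla\cdot(n_2\nabla_\perp A)+c_2A=\beta\, j[f],
\end{cases}
\end{equation}
with $\Phi=0$ on $\partial\Omega$. The functions $n_i>0$, $c_i\geq0$ and $\rho_b$ of $x$ are given. For a species of mass $m$ and charge $q\neq0$ (we omit the index $\sigma$ when possible), the field $F[\Phi]=(\dot x,\dot p)$ is
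\begin{equation}\label{F}
\dot x=\frac{1}{B^*_\parallel}\Big(\partial_pH\,B^*+\frac1q\,b\times\nabla H\Big),\qquad \dot p=-\frac{B^*\cdot\nabla H}{B^*_\parallel},
\end{equation}
where
\begin{equation*}
H=\frac{p^2}{2m}+\mu|B|+q\Big(\langle\phi\rangle-\frac pm\langle A\rangle\Big),\qquad B^*=B+\frac pq\curl b,\qquad B^*_\parallel=b\cdot B^*.
\end{equation*}
The brackets denote the mean over the Larmor circle. If $(e_1,e_2,b)$ is an orthonormal frame, then
\begin{equation*}
\langle u\rangle=\frac1{2\pi}\int_0^{2\pi}u(\Pi_\theta(x))\,d\theta,\qquad \Pi_\theta(x)=x+\ell\sqrt{\mu/|B|}\,(\cos\theta\,e_1+\sin\theta\,e_2).
\end{equation*}
The charge and the current are defined by duality:
\begin{equation}\label{moments}
\int\rho[f]\,u\,dx=\sum_\sigma q\int f\langle u\rangle B^*_\parallel\,dzd\mu,\qquad \int j[f]\,u\,dx=\sum_\sigma \frac qm\int pf\langle u\rangle B^*_\parallel\,dzd\mu.
\end{equation}
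Three parameters select the model:
\begin{itemize}
\item $\lambda\in[0,1]$ is the Debye length, and $\lambda=0$ is the quasineutral case;
\item $\beta=1$ gives the electromagnetic model, and $\beta=0$ the electrostatic one;
\item $\ell_\sigma\geq0$ scales the Larmor radius, and $\ell_\sigma=0$ describes a drift-kinetic species.
\end{itemize}
With $\lambda=0$, system \eqref{GK} has the form of the collisionless long-wavelength model of the tokamak code ORB5 \cite{ORB5,TBS}. We refer to \cite{BH} for the physical background.

When $\lambda=0$, the field equations contain no derivative along $b$, whereas $\dot p$ contains $b\cdot\nabla\phi$. The force thus seems to be one derivative less regular than $f$. Hauray and Nouri \cite{HN} pointed out that the well-posedness of quasineutral gyrokinetic models was unknown. They identified this lack of regularity as the obstacle to treating the three-dimensional dynamics, even with collisions.

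The earlier results that we know of concern a uniform field, and they reduce either the dimension or the class of solutions. In the plane orthogonal to $B$, global existence and short time uniqueness were obtained in \cite{HN} after adding a Fokker--Planck operator, and a model with positive Debye length was treated in \cite{GH}. Stationary solutions depending on the parallel variable were constructed in \cite{GHN}. Besse \cite{Besse} solved the gyro-water-bag model, in which the distribution function is piecewise constant in $p$.

The dynamics along a uniform field is described by the Vlasov--Benney equation
\begin{equation}\label{VB}
\partial_tf+p\,\partial_xf-\partial_x\Big(\int f\,dp\Big)\partial_pf=0.
\end{equation}
It can be solved for analytic data \cite{JN}, but it is ill-posed in Sobolev spaces because of the two-stream instability \cite{BN,HKN}. Well-posedness holds under a stability condition, as shown by Bardos and Besse \cite{BB} and by Han-Kwan and Rousset \cite{HKR}. The latter also justified the quasineutral limit under a Penrose condition, and this limit can fail for unstable data \cite{HKH}. No stability condition is needed if the potential is smoother than the density. This was proved by Choi and Jeong \cite{CJ} for a gain of more than $3/4$ of a derivative, and by Chaub \cite{Chaub} for any positive gain, with solutions one derivative less regular than the data. These last two results concern free streaming with as many velocity variables as space variables.

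The comparison with \eqref{VB} suggests that \eqref{GK} should be ill-posed for general data. We show that the answer depends on the \emph{twist}
\begin{equation*}
\tau=b\cdot\curl b=|B|^{-2}B\cdot\curl B,
\end{equation*}
which is proportional to the parallel current of the equilibrium. Where $\tau\neq0$, the commutator of $e_1\cdot\nabla$ and $e_2\cdot\nabla$ has a component along $b$, so the field equations are subelliptic. Sato and Yoshida \cite{SY} used the same non-integrability to prove a Poincar\'e inequality for $\nabla_\perp$ and to solve the corresponding Poisson equation. Near the zeros of $\tau$, the subelliptic gain can be arbitrarily small, and it has to be combined with velocity averaging. As there is only one velocity variable, averaging acts in only one direction of space. The proof rests on the fact that this direction is transversal to the two directions in which the field equations are elliptic.

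We obtain the following for \eqref{GK}:
\begin{itemize}
\item existence, uniqueness and continuous dependence without any stability condition, on a time interval independent of $\lambda\in[0,1]$;
\item convergence as $\lambda\to0$, with an error estimate;
\item ill-posedness when $B$ is orthogonal to the level sets of a function.
\end{itemize}
To our knowledge, the first point is the first well-posedness theorem for a quasineutral full-$f$ gyrokinetic system in the five-dimensional phase space with general Sobolev data.

\subsection{Definition and notations}
\begin{itemize}
\item $\Omega$ is either a flat torus $\T^3$ or a bounded connected open subset of $\R^3$. In the second case we view it as a subset of a large torus $\T^3$. We set $M=\T^3\times\R$.
\item The field $B\neq0$, the frame $(e_1,e_2,b)$ and the functions $n_i,c_i,\rho_b$ are smooth near $\overline\Omega$. Such a frame always exists on a solid torus.
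\item We assume the Poincar\'e inequalities
\begin{equation}\label{Poincare}
\int_\Omega u^2\leq C\int_\Omega\big(n_i|\nabla_\perp u|^2+c_iu^2\big),\qquad u\in C_c^\infty(\Omega),\quad i=1,2.
\end{equation}
They hold if $c_i>0$ on $\overline\Omega$, and they are automatic in the situations of Lemma \ref{lem:Poincare} and Corollary \ref{cor}. The field equations are solved in the variational sense, and their solution is denoted by $\Phi_\lambda[f]$.
\item Norms on $\T^3$ or $M$ are written $|\cdot|$, and $(\cdot,\cdot)$ is the $L^2$ product. We put $\mathrm D=-i\nabla$ and $\Lambda=(1-\Delta)^{1/2}$. We write $\chi\prec\tilde\chi$ if $\tilde\chi=1$ near $\supp\chi$.
\item For $s\in\mathbb N$, the space $\cH^s$ has the norm
\begin{equation*}
\|f\|_s^2=\sum_\sigma\sum_{|\alpha|\leq s}\int_0^\infty|\partial_z^\alpha f_\sigma(\cdot,\mu)|_{L^2(M)}^2\,d\mu,
\end{equation*}
and $\cH^\infty=\bigcap_s\cH^s$. No regularity in $\mu$ is required.
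\item The notation $a\lesssim a'$ means $a\leq Ca'$. Constants may depend on the coefficients of \eqref{GK}, on regularity indices, on cut-off functions, and on the parameters $K,R,\kappa$ below. They never depend on $\lambda$, $\mu$, $\theta$ or the length of the time interval.
\end{itemize}

\subsection{Main results}
The hypothesis on the magnetic field is H\"ormander's condition.

\begin{Def}[Twisted field]\label{def:twist}
The field $B$ is twisted if $e_1\cdot\nabla$, $e_2\cdot\nabla$ and their iterated commutators span $\R^3$ at every point of $\overline\Omega$.
\end{Def}

This is the case if $\tau$ does not vanish, as for the sheared slab $B=(0,\sin x_1,\cos x_1)$. The definition also allows $\tau$ to vanish and to change sign.

The equations only make sense in part of the phase space. Let $\cO$ be the set of $(\sigma,x,p,\mu)$ with $x\in\Omega$ such that
\begin{equation*}
B^*_\parallel>0,\qquad \Pi_\theta(x)\in\Omega\quad\text{and}\quad\det D\Pi_\theta(x)>0\quad\text{for all }\theta.
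\end{equation*}
On $\cO$ we define
\begin{equation}\label{Gamma}
\Gamma[\Phi]=\min_\theta\ m\,b(\Pi_\theta(x))\cdot D\Pi_\theta(x)\,\partial_p\dot x.
\end{equation}
By \eqref{F} we have $b\cdot\dot x=\partial_pH$, and so $m\,b\cdot\partial_p\dot x=1$. Therefore $\Gamma=1$ for a drift-kinetic species. In general $\Gamma=1+O(\ell)$ on compact sets, for potentials bounded in $C^1$.

\begin{Def}[Admissible data]\label{def:adm}
Let $K\subset\cO$ be compact, $R\geq1$ and $\kappa>0$. A datum $f_0\in\cH^5$ is $(K,R,\kappa)$-admissible for $\lambda$ if
\begin{equation*}
\supp f_0\subset K,\qquad\|f_0\|_5\leq R,\qquad\Gamma[\Phi_\lambda[f_0]]\geq\kappa\quad\text{on }K.
\end{equation*}
\end{Def}

The last condition holds when the Larmor radius is small compared with the scale of $B$. It places no restriction on the shape of $f_0$ in $p$. By a solution on $[0,T]$ we mean a function $f\in C([0,T];\cH^5)$ that satisfies \eqref{GK} and is supported in a fixed compact subset of $\cO$.

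\begin{thm}[Well-posedness]\label{thm:WP}
Let $B$ be twisted, and let $K,R,\kappa$ be as above. There exist $T>0$ and a compact set $\tilde K\subset\cO$ with the following properties. For every $\lambda\in[0,1]$, every integer $s\geq5$ and every $(K,R,\kappa)$-admissible $f_0\in\cH^s$, system \eqref{GK} has a unique solution on $[0,T]$ with $f(0)=f_0$. It is supported in $\tilde K$, it belongs to
\begin{equation*}
C([0,T];\cH^s)\cap C^1([0,T];\cH^{s-1}),
\end{equation*}
and for every $\chi\in C_c^\infty(\Omega)$ it satisfies
\begin{equation}\label{bound}
\sup_{[0,T]}\big(\|f\|_s+|\chi\Phi_\lambda[f]|_{H^s}\big)\lesssim1+\|f_0\|_s.
\end{equation}
Two such solutions satisfy
\begin{equation}\label{Lip}
\sup_{[0,T]}\|f-f'\|_0\lesssim\|f_0-f_0'\|_0,
\end{equation}
and the map $f_0\mapsto f$ is continuous from the admissible data in $\cH^s$ to $C([0,T];\cH^s)$.
\end{thm}

\begin{remark}
If $\tau$ does not vanish on $\overline\Omega$, the condition on $\Gamma$ can be dropped; see Remark \ref{rem:contact}. No sign is assumed for $f_0$, and nonnegative data give nonnegative solutions.
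\end{remark}

The second theorem justifies the quasineutral approximation.

\begin{thm}[Quasineutral limit]\label{thm:QN}
Let $B$ be twisted, let $s\geq5$, and let $f_0\in\cH^s$ be $(K,R,2\kappa)$-admissible for $\lambda=0$. Then $f_0$ is $(K,R,\kappa)$-admissible for all small $\lambda$, and the corresponding solutions satisfy
\begin{equation*}
f^\lambda\longrightarrow f^0\quad\text{in }C([0,T];\cH^s)\quad\text{as }\lambda\to0.
\end{equation*}
Suppose in addition that $\Omega=\T^3$, or that $\partial\Omega$ is smooth and $B$ is nowhere normal to it. Then
\begin{equation*}
\sup_{[0,T]}\|f^\lambda-f^0\|_0\lesssim\lambda^2.
\end{equation*}
\end{thm}

The third theorem shows that the hypothesis on $B$ cannot be removed.

\begin{thm}[Ill-posedness]\label{thm:IP}
Let $\lambda=\beta=0$, and let one species be drift-kinetic. Suppose that there is a smooth map $S:\overline\Omega\to\R/2\pi\mathbb Z$ with $\nabla S=\varkappa\,b$ and $\varkappa>0$. Then there exist $K$ and $R$ for which the conclusion of Theorem \ref{thm:WP} is false. More precisely, there are no $T>0$ and $\tilde K$ such that all smooth $(K,R,1)$-admissible data have solutions on $[0,T]$ that are supported in $\tilde K$ and satisfy \eqref{Lip} and \eqref{bound} with $s=5$.
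\end{thm}

The geometric hypothesis of Theorem \ref{thm:IP} holds for every curl-free field on a solid torus, since a constant multiple of its potential is well defined modulo $2\pi$. In a tokamak, Theorems \ref{thm:WP} and \ref{thm:IP} together cover all analytic fields.

\begin{cor}\label{cor}
Let $\Omega$ be a solid torus of revolution with a smooth simply connected cross-section. Let $B$ be axisymmetric and real analytic near $\overline\Omega$, with nonvanishing toroidal component. Then \eqref{Poincare} holds. If $B\cdot\curl B\not\equiv0$, then $B$ is twisted, and Theorems \ref{thm:WP} and \ref{thm:QN} apply. If $B\cdot\curl B\equiv0$, then $B$ satisfies the hypothesis of Theorem \ref{thm:IP}.
\end{cor}

\begin{remark}
The time $T$ depends on $B$, and we claim no uniformity as the twist tends to zero. The exact operator $\nabla_\perp$ is essential: the gradient in the poloidal planes, which often replaces it in computations, is not bracket generating. We do not treat the all-wavelength or nonlinear polarization laws, nor the flux-surface average in the adiabatic electron response.
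\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} contains the linear theory, namely the estimates for the field equations and an averaging estimate adapted to them. In Section \ref{sec:cons} we compare the field equations for $\lambda>0$ and $\lambda=0$. Sections \ref{sec:apriori} and \ref{sec:diff} give the estimates for one solution and for the difference of two. Theorem \ref{thm:WP} is proved in Section \ref{sec:WP}, and Theorem \ref{thm:QN} in Section \ref{sec:QN}. Section \ref{sec:IP} contains the proofs of Theorem \ref{thm:IP} and Corollary \ref{cor}. Until that section, $B$ is twisted.

\section{Preliminary results}\label{sec:prelim}

\subsection{Classical estimates}
Let $0\leq\zeta\leq1$ be a smooth function, equal to $1$ near $\overline\Omega$ and supported in the open set where the condition of Definition \ref{def:twist} holds. The vector fields
\begin{equation*}
Y_1=\zeta e_1\cdot\nabla,\qquad Y_2=\zeta e_2\cdot\nabla,\qquad Y_{2+k}=(1-\zeta)\partial_k\quad(k=1,2,3)
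\end{equation*}
are bracket generating on all of $\T^3$. In $\Omega$ we have $|\nabla_\perp u|^2=\sum_k|Y_ku|^2$ pointwise. For $r\in\R$ we define the Hilbert norms
\begin{equation*}
|u|_{V^r}^2=|u|_{H^r}^2+\sum_k|Y_ku|_{H^r}^2,\qquad|h|_{W^r}=\sup\big\{|(h,w)|:\ w\in C^\infty(\T^3),\ |w|_{V^{-r}}\leq1\big\}.
\end{equation*}
Note that $|h|_{W^r}\leq|h|_{H^r}$.

\begin{prop}[H\"ormander \cite{Ho}, see also \cite{Kohn}]\label{prop:Ho}
There is $\delta\in(0,\frac12]$ such that $|u|_{H^\delta}\lesssim|u|_{V^0}$ for all $u\in C^\infty(\T^3)$. One can take $\delta=\frac12$ if $\tau\neq0$ on $\overline\Omega$. Moreover, an operator $\sum X_k^*X_k+c$, with smooth coefficients and real bracket generating vector fields $X_k$, is hypoelliptic.
\end{prop}

\begin{lemma}\label{lem:V}
Let $r\in\R$ and $s\in\mathbb N$, and let $P$ be a pseudodifferential operator of order $k$. Then
\begin{align}
|Pu|_{V^r}&\lesssim|u|_{V^{r+k}},\label{PDO}\\
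|u|_{H^{r+\delta}}&\lesssim|u|_{V^r},\label{subell}\\
|h|_{W^{r+s}}&\lesssim\sum_{|\gamma|\leq s}|\partial^\gamma h|_{W^r}.\label{Wder}
\end{align}
The constant in \eqref{PDO} is controlled by finitely many seminorms of the symbol of $P$.
\end{lemma}

\begin{proof}
The commutators $[Y_i,P]$ have order $k$, which gives \eqref{PDO}. Applying Proposition \ref{prop:Ho} to $\Lambda^ru$ then gives \eqref{subell}. For \eqref{Wder}, write
\begin{equation*}
w=(1-\Delta)^s\Lambda^{-2s}w=\sum_{|\gamma|\leq s}\partial^\gamma w_\gamma,
\end{equation*}
where $w_\gamma$ is a multiple of $\partial^\gamma\Lambda^{-2s}w$. By \eqref{PDO}, $|w_\gamma|_{V^{-r}}\lesssim|w|_{V^{-r-s}}$, and we conclude by duality.
\end{proof}

We also use Moser's inequality on $M$: if $|\alpha|+|\alpha'|\leq k$, then
\begin{equation}\label{Moser}
|\partial^\alpha u\,\partial^{\alpha'}v|_{L^2}\lesssim|u|_{L^\infty}|v|_{H^k}+|v|_{L^\infty}|u|_{H^k}.
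\end{equation}

\subsection{Properties of $L_\lambda$}
Both field equations involve an operator of the form
\begin{equation*}
L_\lambda=-\lambda^2\Delta-\nabla\cdot(n\nabla_\perp\,\cdot\,)+c,
\end{equation*}
with $\lambda=0$ for the second one. Let $\mathcal D_\lambda$ be the closure of $C_c^\infty(\Omega)$ for the norm $(L_\lambda u,u)^{1/2}$. By \eqref{Poincare} and the Lax--Milgram lemma, for $h\in L^2(\T^3)$ there is a unique $u=L_\lambda^{-1}h\in\mathcal D_\lambda$ with $L_\lambda u=h$ in $\Omega$. We extend it by zero.

\begin{lemma}\label{lem:Poincare}
If $\Omega$ is a bounded domain and $B$ is twisted, then \eqref{Poincare} holds.
\end{lemma}

\begin{proof}
Otherwise there are $u_k\in C_c^\infty(\Omega)$ with $|u_k|_{L^2}=1$ and $\nabla_\perp u_k\to0$ in $L^2$. By Proposition \ref{prop:Ho}, a subsequence converges in $L^2$. The limit is annihilated by the $Y_i$ and by their commutators, so it is constant on $\T^3$. It also has norm one and vanishes outside $\overline\Omega$, which is impossible.
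\end{proof}

The next proof follows the commutator method of Kohn and Nirenberg \cite{KN}. We give it because we need uniformity in $\lambda$ and the norm $W^r$ on the right-hand side.

\begin{prop}\label{prop:ell}
Let $r\geq0$, $\lambda\in[0,1]$, and $\chi\prec\tilde\chi$ in $C_c^\infty(\Omega)$.
\begin{itemize}
\item[1.] If $u$ is smooth near $\supp\tilde\chi$, then
\begin{equation}\label{local}
|\chi u|_{V^r}\lesssim|\tilde\chi L_\lambda u|_{W^r}+|\tilde\chi u|_{V^0}.
\end{equation}
\item[2.] If $h\in H^r(\T^3)$, then
\begin{equation}\label{ell}
|L_\lambda^{-1}h|_{V^0}+|\chi L_\lambda^{-1}h|_{V^r}\lesssim|h|_{W^r}.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Write $L_\lambda=\sum X_k^*X_k+c$, where $X_k=\sqrt n\,e_k\cdot\nabla$ for $k=1,2$, and $X_{2+k}=\lambda\partial_k$ for $k=1,2,3$.

\step{1}{The local estimate.} Take $\chi\prec\chi_1\prec\chi_2\prec\tilde\chi$ and set $P=\chi_1\Lambda^r\chi$. For $X=X_k$ we have
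\begin{equation*}
|XPu|_{L^2}^2=(Xu,XP^*Pu)+(Xu,[P^*,X]Pu)+([X,P]u,XPu).
\end{equation*}
With $P_1=[P^*,X]^*$, the middle term equals $(P_1u,X^*Pu)+([P_1,X]u,Pu)$. The operators $[X,P]$, $P_1$ and $[P_1,X]$ have order $r$, uniformly in $\lambda$, and they act on $u$ only through $\chi_2u$. Since $X^*=-X-\operatorname{div}X$, the last two terms of the identity are bounded by
\begin{equation*}
C|\chi_2u|_{H^r}\big(|XPu|_{L^2}+|\chi_2u|_{H^r}\big).
\end{equation*}
The sum over $k$ of the first terms is $(L_\lambda u-cu,P^*Pu)$. By \eqref{PDO}, it is bounded by
\begin{equation*}
C|\tilde\chi L_\lambda u|_{W^r}|Pu|_{V^0}+C|\chi_2u|_{H^r}^2.
\end{equation*}
Now $|Pu|_{V^0}\lesssim|Pu|_{L^2}+\sum|X_kPu|_{L^2}$, and $(1-\chi_1)\Lambda^r\chi$ is smoothing. Young's inequality and \eqref{subell} give
\begin{equation*}
|\chi u|_{V^r}\lesssim|\tilde\chi L_\lambda u|_{W^r}+|\chi_2u|_{H^r}\lesssim|\tilde\chi L_\lambda u|_{W^r}+|\chi_2u|_{V^{r-\delta}}.
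\end{equation*}
We repeat this with nested cut-off functions until the index of the last term is nonpositive. This proves \eqref{local}.

\step{2}{The inverse.} For $u=L_\lambda^{-1}h$, the variational formulation and \eqref{Poincare} give $|u|_{V^0}^2\lesssim(h,u)\leq|h|_{W^0}|u|_{V^0}$. If $h$ is smooth, then $u$ is smooth in $\Omega$ by Proposition \ref{prop:Ho}, and \eqref{ell} follows from \eqref{local}. The general case follows by density.
\end{proof}

\subsection{Properties of $F$}
From now on $K,R,\kappa$ are fixed. Let $K_d$ be the compact set obtained by moving the points of $K$ a distance at most $d$ in the variable $z$. Choose $d_0>0$ with $K_{d_0}\subset\cO$, and $\eta\in C_c^\infty(\cO)$ equal to $1$ near $K_{d_0}$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near all the Larmor circles of the points of $\supp\eta$. Without changing the notation, we multiply $F$ by $\eta$ and $\Phi_\lambda[f]$ by $\chi$, and we extend them by zero. This has no effect on solutions supported in $K_{d_0}$.

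An \emph{amplitude} is a bounded measurable function $a(z,\theta)$, depending also on $(\sigma,\mu)$, that vanishes outside $\supp\eta$. It is \emph{smooth} if all its $z$-derivatives are bounded. We write $|a|_{C^1}$ for the supremum in $\theta$ of its $C^1(M)$ norm. For fixed $(\sigma,\mu)$, define
\begin{equation*}
E_au(z)=\int_0^{2\pi}a(z,\theta)\,u(\Pi_\theta(x))\,d\theta.
\end{equation*}
By \eqref{F}, for any pair of potentials $\Psi=(\Psi_1,\Psi_2)$,
\begin{equation}\label{Fform}
F[\Psi]=F_0+\sum_{i=1}^2\sum_{|\gamma|\leq1}E_{a_{i\gamma}}\partial^\gamma\Psi_i,
\end{equation}
where $F_0$ and the $a_{i\gamma}$ are smooth and vector-valued. By \eqref{moments}, both $\rho[f]$ and $j[f]$ have the form
\begin{equation}\label{rhoform}
\sum_\sigma\int E_\omega^*f_\sigma(\cdot,\mu)\,d\mu,
\end{equation}
with a smooth amplitude $\omega$.

\begin{lemma}\label{lem:E}
Let $a$ be a smooth amplitude and $k\in\mathbb N$. Then $E_a$ is bounded from $H^k(\T^3)$ to $H^k(M)$ and from $C^k(\T^3)$ to $C^k(M)$, and $E_a^*$ is bounded from $H^k(M)$ to $H^k(\T^3)$. Moreover,
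\begin{equation}\label{commute}
\partial_z^\alpha E_a=\sum_{|\gamma|\leq|\alpha|}E_{a_\gamma}\partial^\gamma,\qquad\partial^\gamma E_a^*=\sum_{|\alpha|\leq|\gamma|}E^*_{a'_\alpha}\partial_z^\alpha,
\end{equation}
where the new amplitudes are smooth and supported in $\supp a$.
\end{lemma}

\begin{proof}
On $\supp\eta$, the maps $\Pi_\theta$ are injective on balls of a fixed radius, and their Jacobians are bounded below. This gives the $L^2$ bounds. The first identity is the chain rule. The second follows from $(\nabla w)\circ\Pi_\theta=(D\Pi_\theta)^{-T}\nabla(w\circ\Pi_\theta)$ and integration by parts in $x$. The other bounds follow from these identities.
\end{proof}

Together with \eqref{ell}, the lemma shows that, for $f,f'$ supported in $K_{d_0}$,
\begin{equation}\label{Phibound}
|\Phi_\lambda[f]|_{H^k}\lesssim1+\|f\|_k,\qquad|\Phi_\lambda[f]-\Phi_\lambda[f']|_{H^k}\lesssim\|f-f'\|_k.
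\end{equation}
The same is true with any other cut-off function in place of $\chi$. Fix $M_0$ such that $|\Phi_\lambda[f]|_{H^5}\leq M_0$ whenever $\supp f\subset K_{d_0}$ and $\|f\|_5\leq3R$.

If $|\Psi|_{H^5}\leq M_0$, then $F[\Psi]$ is bounded in $C^2(M)\cap H^4(M)$, because $H^5(\T^3)\subset C^3$. In particular, $\Gamma[\Psi]$ is uniformly Lipschitz in $z$ on $K_{d_0}$. We can therefore fix $d\in(0,d_0/4]$ such that
\begin{equation}\label{Gamma1}
|\Psi|_{H^5}\leq M_0\ \text{ and }\ \Gamma[\Psi]\geq\kappa\text{ on }K\quad\Longrightarrow\quad\Gamma[\Psi]\geq\tfrac34\kappa\text{ on }K_{3d}.
\end{equation}
We also have, on $K_{d_0}$,
\begin{equation}\label{Gamma2}
|\Gamma[\Psi]-\Gamma[\Psi']|\lesssim|\Psi-\Psi'|_{H^4}.
\end{equation}

\begin{Def}
A pair $\Psi\in C([0,T];H^5(\T^3))$ is controlled if, for all $t$, we have $|\Psi(t)|_{H^5}\leq M_0$ and $\Gamma[\Psi(t)]\geq\kappa/4$ on $K_{3d}$.
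\end{Def}

\subsection{Properties of the transport flow}
Fix $(\sigma,\mu)$ and a controlled $\Psi$, and let $F=F[\Psi]$. Let $Z(t';t,z)=(Z^x,Z^p)$ be the position at time $t'$ of the trajectory of $F$ that passes through $z$ at time $t$. The solution operator of $\partial_t+F\cdot\nabla_z$ is
\begin{equation*}
U(t,t')g=g\circ Z(t';t,\cdot).
\end{equation*}
The $C^2$ bound on $F$ gives
\begin{equation}\label{flow}
|Z-z|+|D_zZ-\mathrm{Id}|+|D_z^2Z|\lesssim|t-t'|.
\end{equation}
We always take $T\leq T_0$, where $T_0\in(0,1]$ depends only on $K,R,\kappa$. It is chosen so that $|Z-z|\leq d$, the norm of $U(t,t')$ on $L^2$ is at most $2$, and \eqref{Theta} below holds.

The following lemma is the main estimate of the paper. It is a velocity averaging bound in the tradition of \cite{GLPS,BJ}. Its closest predecessors are the estimates along characteristics of \cite{HKR} and \cite{Chaub}.

\begin{lemma}\label{lem:key}
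Let $a,a'$ be amplitudes supported in $K_{3d}$, let $G\in C^1(M)$, and let $t\neq t'$ in $[0,T]$. Then
\begin{equation*}
\big|\big(G\,U(t,t')E_{a'}u,\,E_aw\big)\big|\lesssim|t-t'|^{\delta-1}|G|_{C^1}|a|_{C^1}|a'|_{C^1}|u|_{V^{-1/2}}|w|_{V^{-1/2}}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\epsilon=|t-t'|$ and $Z=Z(t';t,z)$. Fix two angles $\theta,\theta'$, and set
\begin{equation*}
y(z)=\Pi_{\theta'}(Z^x),\qquad\omega(z)=G(z)\,a(z,\theta)\,a'(Z,\theta').
\end{equation*}
It suffices to estimate the bilinear form
\begin{equation*}
Q(u,w)=\int_M\omega(z)\,u(y(z))\,w(\Pi_\theta(x))\,dz
\end{equation*}
for smooth $u,w$. We will only use that $z$ and $Z$ lie in $K_{3d}$ on $\supp\omega$, and we normalize $|\omega|_{C^1}=1$. The Cauchy--Schwarz inequality and the changes of variables $Z$, $\Pi_{\theta'}$ and $\Pi_\theta$ give
\begin{equation}\label{trivial}
|Q(u,w)|\lesssim|u|_{L^2}|w|_{L^2}.
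\end{equation}

\step{1}{Transversality.} Let $\Theta=b(y)\cdot\partial_py$. The variational equation for $Z$ and \eqref{flow} give, on $\supp\omega$,
\begin{equation*}
\partial_pZ^x=\int_t^{t'}\partial_p\dot x(t'',z)\,dt''+O(\epsilon^2).
\end{equation*}
Since $Z^x=x+O(\epsilon)$, it follows that
\begin{equation*}
\Theta=\int_t^{t'}b(\Pi_{\theta'}(x))\cdot D\Pi_{\theta'}(x)\,\partial_p\dot x(t'',z)\,dt''+O(\epsilon^2).
\end{equation*}
By \eqref{Gamma}, the integrand is at least $\kappa/(4m)$. For $T_0$ small, and using \eqref{flow} again, we obtain
\begin{equation}\label{Theta}
|\Theta|\gtrsim\epsilon,\qquad|\partial_py|+|\partial_p\Theta|\lesssim\epsilon\qquad\text{on }\supp\omega.
\end{equation}

\step{2}{Integration by parts in $p$.} Splitting $\nabla u=b\,(b\cdot\nabla u)+\nabla_\perp u$, we find
\begin{equation*}
\partial_p[u(y)]=\Theta\,(b\cdot\nabla u)(y)+\partial_py\cdot(\nabla_\perp u)(y).
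\end{equation*}
Therefore
\begin{equation*}
(\nabla u)(y)=\frac{b(y)}{\Theta}\,\partial_p[u(y)]+\Big(\mathrm{Id}-\frac{b(y)\otimes\partial_py}{\Theta}\Big)(\nabla_\perp u)(y).
\end{equation*}
By \eqref{Theta}, the matrix in the second term is bounded, and $|\partial_p(\omega\,b(y)/\Theta)|\lesssim\epsilon^{-1}$. The factor $w(\Pi_\theta(x))$ does not depend on $p$. We integrate the first term by parts and argue as for \eqref{trivial} to get
\begin{equation}\label{ibp}
|Q(\partial_ku,w)|\lesssim\big(\epsilon^{-1}|u|_{L^2}+|u|_{V^0}\big)|w|_{L^2}.
\end{equation}

\step{3}{The subelliptic gain.} Fix $\psi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ near the origin. Write
\begin{equation*}
u=\psi(\epsilon\mathrm D)u+\sum_k\partial_ku_k,\qquad u_k=\partial_k\Delta^{-1}(1-\psi(\epsilon\mathrm D))u.
\end{equation*}
The multipliers defining $u_k$ have order $-1$, uniformly in $\epsilon\leq1$. Hence $|u_k|_{V^0}\lesssim|u|_{V^{-1}}$ by \eqref{PDO}. By Plancherel's identity and \eqref{subell},
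\begin{equation*}
|\psi(\epsilon\mathrm D)u|_{L^2}+\epsilon^{-1}|u_k|_{L^2}\lesssim\epsilon^{\delta-1}|u|_{H^{\delta-1}}\lesssim\epsilon^{\delta-1}|u|_{V^{-1}}.
\end{equation*}
We use \eqref{trivial} for the first part of $u$ and \eqref{ibp} for the second, which yields
\begin{equation}\label{end1}
|Q(u,w)|\lesssim\epsilon^{\delta-1}|u|_{V^{-1}}|w|_{L^2}.
\end{equation}

\step{4}{Interpolation.} The change of variables $z\mapsto Z$ has a Jacobian that is bounded in $C^1$. It turns $Q$ into a form of the same type, with $(t,\theta,w)$ and $(t',\theta',u)$ exchanged. Thus we also have
\begin{equation}\label{end2}
|Q(u,w)|\lesssim\epsilon^{\delta-1}|u|_{L^2}|w|_{V^{-1}}.
\end{equation}
For trigonometric polynomials $u,w$, consider the entire function
\begin{equation*}
\xi\longmapsto e^{\xi^2}Q\big(\Lambda^{1/2-\xi}u,\Lambda^{\xi-1/2}w\big).
\end{equation*}
It is bounded on the strip $0\leq\operatorname{Re}\xi\leq1$. The symbol seminorms of $\Lambda^{i\operatorname{Im}\xi}$ grow polynomially in $\operatorname{Im}\xi$. So by \eqref{PDO}, \eqref{end1} and \eqref{end2}, the function is bounded by $C\epsilon^{\delta-1}|u|_{V^{-1/2}}|w|_{V^{-1/2}}$ on both boundary lines. The three lines theorem at $\xi=\frac12$ and a density argument finish the proof.
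\end{proof}

\begin{remark}\label{rem:contact}
If $\delta=\frac12$, the lemma follows at once from \eqref{trivial} and \eqref{subell}. The lower bound on $\Gamma$ is needed only for this lemma.
\end{remark}

We now apply the $TT^*$ argument, as for Strichartz estimates \cite{GV}.

\begin{prop}\label{prop:lin}
Let $J=[t_0,t_1]\subset[0,T]$, and let $g$ solve
\begin{equation*}
\partial_tg+F\cdot\nabla_zg=h+\sum_kE_{a_k(t)}u_k(t)\quad\text{on }J.
\end{equation*}
Here the sum is finite, and the amplitudes $a_k(t)$ are supported in $K_{3d}$ with $|a_k(t)|_{C^1}\leq\nu$. Put
\begin{equation*}
\mathcal R=|h|_{L^1(J;L^2)}+\nu|J|^{\delta/2}\sum_k|u_k|_{L^2(J;V^{-1/2})}.
\end{equation*}
Then, for every smooth amplitude $\omega$ supported in $K_{3d}$,
\begin{align}
|g|_{L^\infty(J;L^2)}&\leq2|g(t_0)|_{L^2}+C\mathcal R,\label{lin1}\\
|E_\omega^*g|_{L^2(J;W^{1/2})}&\lesssim|J|^{\delta/2}\big(|g(t_0)|_{L^2}+\mathcal R\big).\label{lin2}
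\end{align}
\end{prop}

\begin{proof}
By linearity we may assume that the sum has one term. Duhamel's formula gives $g=g_1+g_2$, where
\begin{equation*}
g_1(t)=U(t,t_0)g(t_0)+\int_{t_0}^tU(t,t')h(t')\,dt',\qquad g_2(t)=\int_{t_0}^tU(t,t')E_{a(t')}u(t')\,dt'.
\end{equation*}
The adjoint $U(t,t')^*$ is $U(t',t)$ followed by multiplication by a Jacobian. Consequently,
\begin{equation}\label{products}
U(t,t'')^*U(t,t')\quad\text{and}\quad U(t'',t)U(t',t)^*\quad\text{have the form}\quad G\,U(t'',t'),
\end{equation}
with $|G|_{C^1}\lesssim1$. We also note that the kernel $|t'-t''|^{\delta-1}$ defines an operator of norm at most $C|J|^\delta$ on $L^2(J)$.

\step{1}{Proof of \eqref{lin1}.} The bound on $g_1$ is immediate. For $g_2$, we expand the square and use \eqref{products} and Lemma \ref{lem:key}:
\begin{equation*}
|g_2(t)|_{L^2}^2\lesssim\nu^2\iint_{J^2}|t'-t''|^{\delta-1}|u(t')|_{V^{-1/2}}|u(t'')|_{V^{-1/2}}\,dt'dt''\lesssim\nu^2|J|^\delta|u|_{L^2(J;V^{-1/2})}^2.
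\end{equation*}

\step{2}{Proof of \eqref{lin2}.} Let $w$ be smooth, with $|w|_{L^2(J;V^{-1/2})}\leq1$. Lemma \ref{lem:key} gives directly
\begin{equation*}
\Big|\int_J(g_2(t),E_\omega w(t))\,dt\Big|\lesssim\nu|J|^\delta|u|_{L^2(J;V^{-1/2})}.
\end{equation*}
Next, for $t\in J$ set $v(t)=\int_t^{t_1}U(t',t)^*E_\omega w(t')\,dt'$. Expanding the square as in Step 1, now with the second product in \eqref{products}, we get $|v(t)|_{L^2}\lesssim|J|^{\delta/2}$. Finally,
\begin{equation*}
\int_J(g_1(t),E_\omega w(t))\,dt=(g(t_0),v(t_0))+\int_J(h(t),v(t))\,dt.
\end{equation*}
Taking the supremum over $w$ proves \eqref{lin2}.
\end{proof}

\section{Consistency between $\lambda>0$ and $\lambda=0$}\label{sec:cons}

The rate of convergence relies on a classical boundary regularity theorem, which we state for the operator $L_0$.

\begin{prop}[\cite{KN,De}]\label{prop:De}
Let $\Omega$ be a bounded domain with smooth boundary. Assume that $B$ is twisted and nowhere normal to $\partial\Omega$, so that the boundary is non-characteristic for $L_0$. If $h\in C^\infty(\overline\Omega)$, then $L_0^{-1}h\in C^\infty(\overline\Omega)$, and it vanishes on $\partial\Omega$.
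\end{prop}

\begin{prop}\label{prop:cons}
Let $f\in\cH^5$ be supported in $K_{d_0}$. Then $\Phi_\lambda[f]\to\Phi_0[f]$ in $H^4$ as $\lambda\to0$. If $\Omega=\T^3$, or if $\partial\Omega$ is smooth and $B$ is nowhere normal to it, then
\begin{equation}\label{consrate}
|\Phi_\lambda[f]-\Phi_0[f]|_{V^{1/2}}\lesssim\lambda^2(1+\|f\|_5).
\end{equation}
\end{prop}

\begin{proof}
Only the first component depends on $\lambda$. Let $\phi_\lambda=L_\lambda^{-1}(\rho[f]+\rho_b)$, without cut-off. The energy estimate bounds $\phi_\lambda$ in $\mathcal D_0$ and $\lambda\nabla\phi_\lambda$ in $L^2$. Every weak limit point thus solves the problem with $\lambda=0$, and so equals $\phi_0$. Since $\chi\phi_\lambda$ is bounded in $H^5$, the convergence in $H^4$ follows by compactness.

Under the additional assumption, we claim that $\phi_0\in H^3(\Omega)\cap H_0^1(\Omega)$, with norm at most $C(1+\|f\|_5)$. On the torus this is \eqref{ell}. On a bounded domain, \eqref{ell} controls $\chi\phi_0$. As $\chi=1$ near $\supp\rho[f]$, the remaining part $w=(1-\chi)\phi_0\in\mathcal D_0$ solves
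\begin{equation*}
L_0w=(1-\chi)\rho_b-[L_0,\chi]\phi_0.
\end{equation*}
Near $\supp\nabla\chi$ we have $L_0\phi_0=\rho_b$. By hypoellipticity and \eqref{local}, the right-hand side is therefore bounded by $C_k(1+\|f\|_5)$ in every $C^k(\overline\Omega)$. Proposition \ref{prop:De} and the closed graph theorem show that $L_0^{-1}$ is continuous on $C^\infty(\overline\Omega)$. This proves the claim.

It follows that $\phi_\lambda-\phi_0=\lambda^2L_\lambda^{-1}\Delta\phi_0$. We extend $\Delta\phi_0$ to an element of $H^1(\T^3)$ and apply \eqref{ell} with $r=\frac12$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section and the next, we consider the linear equation
\begin{equation}\label{linear}
\partial_tf+F[\Psi]\cdot\nabla_zf=0,\qquad f(0)=f_0,
\end{equation}
where $\supp f_0\subset K_d$, $\|f_0\|_5\leq R$ and $\sup_t|\Psi|_{H^5}\leq M_0$. Its solution is supported in $K_{2d}$. By \eqref{flow} and the embedding $H^5(M)\subset C^2$, it satisfies
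\begin{equation}\label{C2}
|f(t,\cdot,\mu)|_{C^2}\lesssim\nu(\mu):=|f_0(\cdot,\mu)|_{H^5}.
\end{equation}
We may multiply the amplitudes in \eqref{rhoform} by a smooth function of $z$ equal to $1$ on $K_{2d}$. Thus we can assume that they are supported in $K_{3d}$.

The quantity to be estimated on an interval $J$ is
\begin{equation*}
N_s(f;J)=\sup_J\|f\|_s+|\Phi_\lambda[f]|_{L^2(J;V^{s+1/2})}.
\end{equation*}

\begin{prop}\label{prop:apriori}
Let $s\geq5$ and $f_0\in\cH^\infty$, and let $\Psi\in C([0,T];C^\infty)$ be controlled. For every $J=[t_0,t_1]\subset[0,T]$, the solution of \eqref{linear} satisfies
\begin{equation}\label{apriori}
N_s(f;J)\leq2\|f(t_0)\|_s+C_s|J|^{\delta/2}\Big(1+N_s(f;J)+|\Psi|_{L^2(J;V^{s+1/2})}\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix $(\sigma,\mu)$ and write $F=F[\Psi]$. For $1\leq|\alpha|\leq s$ we have
\begin{align*}
(\partial_t+F\cdot\nabla_z)\partial^\alpha f&=-\sum_{0<\alpha'<\alpha}\binom{\alpha}{\alpha'}\partial^{\alpha'}F\cdot\nabla_z\partial^{\alpha-\alpha'}f-\partial^\alpha F_0\cdot\nabla_zf-\partial^\alpha(F-F_0)\cdot\nabla_zf\\
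&=:I+II+III.
\end{align*}
For $\alpha=0$ the right-hand side vanishes.

\medskip\noindent\underline{Control of $I$ and $II$.} Each term of $I$ is the product of a derivative of $\nabla F$ and a derivative of $\nabla^2f$, of total order at most $s-2$. By \eqref{Moser}, \eqref{Fform}, Lemma \ref{lem:E} and \eqref{C2},
\begin{equation*}
|I|_{L^2}\lesssim|\nabla F|_{L^\infty}|f|_{H^s}+|F|_{H^{s-1}}|f|_{C^2}\lesssim|f|_{H^s}+\nu(\mu)\big(1+|\Psi|_{H^s}\big).
\end{equation*}
We also have $|II|_{L^2}\lesssim|f|_{H^1}$. These two terms form the source $h$ in Proposition \ref{prop:lin}.

\medskip\noindent\underline{Control of $III$.} This term contains $s+1$ derivatives of $\Psi$, and we do not estimate it in $L^2$. By \eqref{Fform} and \eqref{commute}, it is a finite sum of terms $E_a\partial^\gamma\Psi_i$ with $|\gamma|\leq s+1$, where $a$ is the scalar product of a smooth amplitude with $\nabla_zf$. Hence $a$ is supported in $K_{2d}$, and $|a|_{C^1}\lesssim\nu(\mu)$ by \eqref{C2}. Moreover, \eqref{PDO} gives
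\begin{equation*}
|\partial^\gamma\Psi|_{V^{-1/2}}\lesssim|\Psi|_{V^{s+1/2}}.
\end{equation*}
Thus Proposition \ref{prop:lin} applies to $g=\partial^\alpha f$, with
\begin{equation*}
\mathcal R\lesssim|f|_{L^1(J;H^s)}+\nu(\mu)|J|^{\delta/2}\big(1+|\Psi|_{L^2(J;V^{s+1/2})}\big).
\end{equation*}
By Minkowski's inequality and $\|f_0\|_5\leq R$, the $L^2$ norm of the right-hand side in $(\sigma,\mu)$ is at most $C\mathcal R_s$, where
\begin{equation*}
\mathcal R_s=|J|^{\delta/2}\Big(1+N_s(f;J)+|\Psi|_{L^2(J;V^{s+1/2})}\Big).
\end{equation*}
We take the $L^2$ norm of \eqref{lin1} in $(\alpha,\sigma,\mu)$ and obtain $\sup_J\|f\|_s\leq2\|f(t_0)\|_s+C\mathcal R_s$.

\medskip\noindent\underline{Control of the potentials.} We apply \eqref{Wder} and the second identity in \eqref{commute} to \eqref{rhoform}, and then use \eqref{lin2}. Since $\mu$ ranges over a bounded set, we get
\begin{equation*}
|\rho[f]|_{L^2(J;W^{s+1/2})}+|j[f]|_{L^2(J;W^{s+1/2})}\lesssim|J|^{\delta/2}\big(\|f(t_0)\|_s+\mathcal R_s\big)\lesssim\mathcal R_s.
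\end{equation*}
The background charge contributes at most $C|J|^{1/2}$. So \eqref{ell} gives $|\Phi_\lambda[f]|_{L^2(J;V^{s+1/2})}\lesssim\mathcal R_s$, and \eqref{apriori} follows.
\end{proof}

\section{Estimates on the difference of two solutions}\label{sec:diff}

\begin{prop}\label{prop:diff}
Let $\Psi$ be controlled, and let $\Psi'\in C([0,T];H^5)$ be bounded by $M_0$. Let $f,f'\in C([0,T];\cH^5)$ solve \eqref{linear} with the potentials $\Psi,\Psi'$ and the data $f_0,f_0'$. Assume that these data are supported in $K_d$ and bounded by $R$ in $\cH^5$. If $T$ is small enough, depending only on $K,R,\kappa$, then for all $\lambda\in[0,1]$,
\begin{equation}\label{diff}
\sup_{[0,T]}\|f-f'\|_0+\big|\Phi_\lambda[f]-\Phi_\lambda[f']\big|_{L^2(0,T;V^{1/2})}\leq C\|f_0-f_0'\|_0+\frac12|\Psi-\Psi'|_{L^2(0,T;V^{1/2})}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Fform}, the difference $g=f-f'$ solves
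\begin{equation*}
\partial_tg+F[\Psi]\cdot\nabla_zg=-\sum_{i=1}^2\sum_{|\gamma|\leq1}E_{a_{i\gamma}\cdot\nabla_zf'}\,\partial^\gamma(\Psi_i-\Psi_i').
\end{equation*}
The amplitudes are supported in $K_{2d}$. By \eqref{C2}, their $C^1$ norms are at most $C|f_0'(\cdot,\mu)|_{H^5}$. We apply Proposition \ref{prop:lin} with $h=0$, integrate in $\mu$, and use \eqref{ell} with $r=\frac12$. This bounds the left-hand side of \eqref{diff} by
\begin{equation*}
C\|f_0-f_0'\|_0+CT^{\delta/2}|\Psi-\Psi'|_{L^2(0,T;V^{1/2})}.
\end{equation*}
It remains to take $CT^{\delta/2}\leq\frac12$.
\end{proof}

\section{Well-posedness of \eqref{GK}}\label{sec:WP}

We construct solutions for smooth data by iteration. General data are then reached by the Bona--Smith argument \cite{BS}, in the dyadic form described in \cite{IT}.

\begin{proof}[Proof of Theorem \ref{thm:WP}]
Let $\mathcal S_\lambda$ be the set of $f_0\in\cH^\infty$ such that
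\begin{equation*}
\supp f_0\subset K_d,\qquad\|f_0\|_5\leq R,\qquad\Gamma[\Phi_\lambda[f_0]]\geq\kappa/2\quad\text{on }K_{3d}.
\end{equation*}
We set $\tilde K=K_{2d}$.

\step{1}{The iteration.} Let $f_0\in\mathcal S_\lambda$, and put $\Psi^{(0)}=\psi(\epsilon_0\mathrm D)\Phi_\lambda[f_0]$, with $\psi$ as in the proof of Lemma \ref{lem:key}. Since $|\Psi^{(0)}-\Phi_\lambda[f_0]|_{H^4}\lesssim\epsilon_0M_0$, estimate \eqref{Gamma2} lets us fix $\epsilon_0=\epsilon_0(K,R,\kappa)$ so that $\Psi^{(0)}$ is controlled. All the Sobolev norms of $\Psi^{(0)}$ are then bounded independently of $f_0$ and $\lambda$. Given $\Psi^{(n)}$, let $f^{(n)}$ solve \eqref{linear} with this potential, and put $\Psi^{(n+1)}=\Phi_\lambda[f^{(n)}]$.

We claim that, for $T=T(K,R,\kappa)$ small, every $\Psi^{(n)}$ is controlled, belongs to $C([0,T];C^\infty)$, and satisfies
\begin{equation*}
|\Psi^{(n)}|_{L^2(0,T;V^{11/2})}\leq3R.
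\end{equation*}
This holds for $n=0$. If it holds for some $n$, then $f^{(n)}\in C([0,T];\cH^\infty)$, and \eqref{apriori} gives
\begin{equation*}
N_5(f^{(n)};[0,T])\leq2R+C_5T^{\delta/2}\big(1+N_5(f^{(n)};[0,T])+3R\big).
\end{equation*}
Hence $N_5(f^{(n)};[0,T])\leq3R$ for $T$ small, and so $|\Psi^{(n+1)}|_{H^5}\leq M_0$. The equation also gives $\|\partial_tf^{(n)}\|_4\lesssim1$. By \eqref{Phibound}, we deduce that $|\Psi^{(n+1)}(t)-\Phi_\lambda[f_0]|_{H^4}\lesssim T$. By \eqref{Gamma2}, $\Psi^{(n+1)}$ is controlled for $T$ small, which proves the claim.

We now fix $T$ so that Proposition \ref{prop:diff} also applies. It shows that
\begin{equation*}
\sup_{[0,T]}\|f^{(n+1)}-f^{(n)}\|_0+|\Psi^{(n+2)}-\Psi^{(n+1)}|_{L^2(0,T;V^{1/2})}\leq\frac12|\Psi^{(n+1)}-\Psi^{(n)}|_{L^2(0,T;V^{1/2})}.
\end{equation*}
Thus $f^{(n)}$ converges in $C([0,T];\cH^0)$.

\step{2}{Higher norms on the same interval.} Let $s\geq5$. Divide $[0,T]$ into finitely many intervals $J=[t_0,t_1]$ with $C_s|J|^{\delta/2}\leq\frac14$. On each of them, \eqref{apriori} gives
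\begin{equation*}
N_s(f^{(n)};J)\leq3\|f^{(n)}(t_0)\|_s+1+\tfrac13N_s(f^{(n-1)};J)\qquad(n\geq1).
\end{equation*}
For $n=0$, the last term is replaced by a constant. Therefore $\sup_nN_s(f^{(n)};J)\lesssim1+\sup_n\|f^{(n)}(t_0)\|_s$. Going through the intervals in order, we obtain
\begin{equation}\label{tame}
\sup_n\sup_{[0,T]}\|f^{(n)}\|_s\lesssim1+\|f_0\|_s.
\end{equation}
By interpolation, $f^{(n)}$ converges in $C([0,T];\cH^s)$ for every $s$. The limit $f$ solves \eqref{GK}, is supported in $\tilde K$, and satisfies \eqref{tame} and $\|f\|_5\leq3R$. Its potential is controlled.

For two such solutions, we apply \eqref{diff} with $\Psi=\Phi_\lambda[f]$ and $\Psi'=\Phi_\lambda[f']$. The last term is absorbed by the left-hand side, and we get \eqref{Lip}.

\step{3}{Data in $\cH^s$.} Choose $\vartheta\in C_c^\infty(\R^4)$ with $0\leq\hat\vartheta\leq1$ and $\hat\vartheta(\xi)=1+O(|\xi|^{s+1})$. For instance, take $\hat\vartheta=1-(1-\hat\vartheta_0)^{s+1}$, where $\vartheta_0\in C_c^\infty$, $0\leq\hat\vartheta_0\leq1$ and $\hat\vartheta_0(0)=1$. For an admissible $f_0\in\cH^s$, set $f_{0,k}=\hat\vartheta(2^{-k}\mathrm D_z)f_0$. Then $\|f_{0,k}\|_5\leq R$ and $\|f_{0,k}-f_0\|_4\lesssim2^{-k}$. By \eqref{Phibound}, \eqref{Gamma1} and \eqref{Gamma2}, we have $f_{0,k}\in\mathcal S_\lambda$ for $k\geq k_0$, where $k_0$ does not depend on $f_0$ or $\lambda$. Let $f_k$ be the corresponding solutions, and define
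\begin{equation*}
\mathsf c_k(f_0)=2^{sk}\|f_{0,k+1}-f_{0,k}\|_0+2^{-k}\big(1+\|f_{0,k}\|_{s+1}+\|f_{0,k+1}\|_{s+1}\big).
\end{equation*}
By Plancherel's identity, $f_0\mapsto(\mathsf c_k(f_0))_k$ is a Lipschitz map from $\cH^s$ to the square summable sequences.

The differences $g_k=f_{k+1}-f_k$ satisfy $\|g_k\|_0\lesssim2^{-sk}\mathsf c_k$ by \eqref{Lip}, and $\|g_k\|_{s+1}\lesssim2^k\mathsf c_k$ by \eqref{tame}. By interpolation, for $k\leq k'$,
\begin{equation*}
|(g_k,g_{k'})_{\cH^s}|\lesssim\|g_k\|_{s+1}\|g_{k'}\|_{s-1}\lesssim2^{k-k'}\mathsf c_k\mathsf c_{k'}.
\end{equation*}
Hence $f_k$ converges in $C([0,T];\cH^s)$ to a solution $f$, and
\begin{equation}\label{tail}
\sup_{[0,T]}\|f-f_k\|_s^2\lesssim\sum_{k'\geq k}\mathsf c_{k'}(f_0)^2.
\end{equation}
All the properties listed in Step 2 pass to the limit, and \eqref{bound} follows from \eqref{tame} and \eqref{Phibound}. The equation gives $\partial_tf\in C([0,T];\cH^{s-1})$.

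\step{4}{Continuity of the flow.} Consider a sequence of admissible data converging to $f_0$ in $\cH^s$. The right-hand side of \eqref{tail} tends to zero as $k\to\infty$, uniformly along this sequence. For fixed $k$, the solutions with regularized data converge in $C([0,T];\cH^0)$ by \eqref{Lip}, and they are bounded in $\cH^{s+1}$ by \eqref{tame}. They therefore converge in $C([0,T];\cH^s)$. These two facts prove the continuity.

\step{5}{Uniqueness.} Let $f'$ be another solution with the same datum. At each time, $f(t)$ is $(K_{2d},3R,\kappa/4)$-admissible. It is thus enough to show that $f=f'$ for a short time after any admissible datum. The vector field of $f'$ is bounded and Lipschitz near its support, and $f'$ is constant along the trajectories. So, for a short time, $f'$ is supported in $K_{2d}$ and $\|f'\|_5\leq3R$. On this time interval, Proposition \ref{prop:diff} applies as in Step 2 and gives $f=f'$.
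\end{proof}

\section{Justification of the quasineutral limit}\label{sec:QN}

\begin{proof}[Proof of Theorem \ref{thm:QN}]
Proposition \ref{prop:cons} and \eqref{Gamma2} show that $f_0$ is $(K,R,\kappa)$-admissible for small $\lambda$. We apply \eqref{diff} with $\Psi=\Phi_\lambda[f^\lambda]$ and $\Psi'=\Phi_0[f^0]$, and we split
\begin{equation*}
\Psi-\Psi'=\big(\Phi_\lambda[f^\lambda]-\Phi_\lambda[f^0]\big)+\big(\Phi_\lambda[f^0]-\Phi_0[f^0]\big).
\end{equation*}
The first part is absorbed by the left-hand side of \eqref{diff}. What remains is
\begin{equation}\label{QNest}
\sup_{[0,T]}\|f^\lambda-f^0\|_0\leq\frac12\big|\Phi_\lambda[f^0]-\Phi_0[f^0]\big|_{L^2(0,T;V^{1/2})}.
\end{equation}
The right-hand side tends to zero by Proposition \ref{prop:cons}, \eqref{Phibound} and dominated convergence. Under the additional assumption on $\Omega$, it is $O(\lambda^2)$ by \eqref{consrate}.

Estimate \eqref{QNest} also holds for the solutions $f_k^\lambda$ and $f_k^0$ with the regularized datum $f_{0,k}$. For fixed $k$, these are bounded in $\cH^{s+1}$ uniformly in $\lambda$. Hence $f_k^\lambda\to f_k^0$ in $C([0,T];\cH^s)$. Since \eqref{tail} is uniform in $\lambda$, we conclude that $f^\lambda\to f^0$ in the same space.
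\end{proof}

\section{Ill-posedness in an untwisted field}\label{sec:IP}

The mechanism is the two-stream instability of \eqref{VB}, as in \cite{BN}, which we localize in a curved geometry. The passage from a Lipschitz estimate to the linearized equation follows an idea of Guo and Nguyen \cite{GN}.

\begin{proof}[Proof of Theorem \ref{thm:IP}]
We take data that vanish for all species except the drift-kinetic one. Here $\tau=0$ and $A=0$, so that $B^*_\parallel=|B|$ and $\rho[g]=q|B|\int g\,dpd\mu$. Set $v=\varkappa p/m$, and note that
\begin{equation}\label{eikonal}
\dot x\cdot\nabla S=v,\qquad b\times\nabla S=0,\qquad B^*\cdot\nabla S=\varkappa|B|.
\end{equation}
Since $\nabla_\perp S=0$, multiplication by $e^{ikS}$ commutes with $L_0^{-1}$ for every integer $k$.

\step{1}{The datum.} Let $f_*\in C_c^\infty(\R\setminus\{0\})$ be even and nonnegative, with $\int f_*v^{-2}\,dv>1$. The function
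\begin{equation*}
y\longmapsto\int\frac{f_*'(v)}{v-iy}\,dv=\int\frac{f_*(v)}{(v-iy)^2}\,dv
\end{equation*}
is real and continuous on $[0,\infty)$. It exceeds $1$ at the origin and tends to zero at infinity. We fix $y>0$ at which it equals $1$.

Choose a real $\chi_*\in C_c^\infty(\Omega)$ such that the nonnegative self-adjoint operator $\mathcal G=\chi_*L_0^{-1}\chi_*$ has norm $1$ on $L^2$. Choose also $w\in C_c^\infty((0,1))$ with $w\geq0$ and $\int w=1$. We set
\begin{equation*}
f_0=\frac{\chi_*^2}{q^2\varkappa|B|}\,f_*(v)\,w(\mu),\qquad K=\supp f_0,\qquad R=1+\|f_0\|_5.
\end{equation*}
Suppose, for a contradiction, that $T$ and $\tilde K$ exist as in the statement. Let $f$ be the solution with datum $f_0$, and let $F$ be its vector field.

\step{2}{The linearized equation.} Let $g_0$ be smooth, real and supported in $K$. For small $\epsilon$, the datum $f_0+\epsilon g_0$ is admissible. Let $f^\epsilon$ be its solution, with potential $\phi^\epsilon$ and vector field $F^\epsilon$. By \eqref{Lip}, the quotient $g^\epsilon=(f^\epsilon-f)/\epsilon$ satisfies $\|g^\epsilon(t)\|_0\leq C\|g_0\|_0$. It solves
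\begin{equation*}
\partial_tg^\epsilon+F^\epsilon\cdot\nabla_zg^\epsilon+F'\big[L_0^{-1}\rho[g^\epsilon]\big]\cdot\nabla_zf=0,\qquad F'[u]=\frac1{|B|}\big(b\times\nabla u,\,-qB^*\cdot\nabla u\big).
\end{equation*}
The potentials $\phi^\epsilon$ converge in $L^2$, and they are bounded in $H^5_{\mathrm{loc}}$ by \eqref{bound}. Thus $F^\epsilon\to F$ locally in $C^1$, uniformly in time. A weak-$*$ limit point $g$ of $g^\epsilon$ is therefore a weak solution of
\begin{equation}\label{linearized}
\partial_tg+F\cdot\nabla_zg+F'\big[L_0^{-1}\rho[g]\big]\cdot\nabla_zf=0,\qquad g(0)=g_0.
\end{equation}
It is supported in $\tilde K$, and $\|g(t)\|_0\leq C\|g_0\|_0$ for almost every $t$. By linearity, the same holds for complex $g_0$, with the constant $2C$.

\step{3}{The high frequency limit.} Let $G_0$ be smooth and supported in $K$. Let $g_k$ be the solution given by Step 2 for the datum $e^{ikS}G_0$. For $0\leq t\leq kT$, put
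\begin{equation*}
G_k(t)=e^{-ikS}g_k(t/k),\qquad u_k=L_0^{-1}\rho[G_k].
\end{equation*}
By \eqref{eikonal} and the commutation property, equation \eqref{linearized} becomes
\begin{equation*}
\partial_tG_k+ivG_k-iq\varkappa\,u_k\,\partial_pf=-\frac1k\big(F\cdot\nabla_zG_k+F'[u_k]\cdot\nabla_zf\big),
\end{equation*}
where $f$ and $F$ are evaluated at time $t/k$. The functions $G_k$ and $u_k$ are bounded in $L^2$, uniformly in $t$ and $k$. After an integration by parts against a test function, the right-hand side tends to zero. Also $\partial_pf(t/k)\to\partial_pf_0$ in $\cH^4$, locally uniformly in $t$. A weak-$*$ limit point of $G_k$ thus solves
\begin{equation*}
\partial_tG=\mathcal AG:=-ivG+iq\varkappa\,(\partial_pf_0)\,L_0^{-1}\rho[G],\qquad G(0)=G_0.
\end{equation*}
The operator $\mathcal A$ is bounded on $L^2(\tilde K)$, so $G=e^{t\mathcal A}G_0$. We conclude that
\begin{equation}\label{semigroup}
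\|e^{t\mathcal A}G_0\|_0\leq2C\|G_0\|_0\qquad\text{for all }t\geq0.
\end{equation}

\step{4}{Growing modes.} Since $1$ belongs to the spectrum of $\mathcal G$, there are smooth functions $\varphi_n$ with $|\varphi_n|_{L^2}=1$ and $\mathcal G\varphi_n-\varphi_n\to0$. Define
\begin{equation*}
G_{0,n}=\frac{\varkappa\,\chi_*\varphi_n}{qm|B|}\,\frac{f_*'(v)}{v-iy}\,w(\mu).
\end{equation*}
These functions are smooth and supported in $K$. The choice of $y$ gives $\rho[G_{0,n}]=\chi_*\varphi_n$, and hence
\begin{equation*}
(\mathcal A-y)G_{0,n}=\frac{i\varkappa\,\chi_*}{qm|B|}\,f_*'(v)\,w(\mu)\,(\mathcal G\varphi_n-\varphi_n)\longrightarrow0\quad\text{in }\cH^0.
\end{equation*}
On the other hand, $\|G_{0,n}\|_0\gtrsim|\chi_*\varphi_n|_{L^2}\gtrsim|\mathcal G\varphi_n|_{L^2}\to1$. For each fixed $t$, it follows that
\begin{equation*}
\|e^{t\mathcal A}G_{0,n}\|_0\big/\|G_{0,n}\|_0\longrightarrow e^{yt}.
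\end{equation*}
For large $t$, this contradicts \eqref{semigroup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $(y_1,y_2)$ be Cartesian coordinates in the cross-section, and let $\varphi$ be the toroidal angle. As the toroidal component of $B$ does not vanish, the planes orthogonal to $B$ are spanned by
\begin{equation*}
X_k=\partial_{y_k}+\alpha_k(y_1,y_2)\,\partial_\varphi,\qquad k=1,2,
\end{equation*}
with analytic $\alpha_k$. For the measure $dy_1dy_2d\varphi$, which is comparable to $dx$, integration by parts gives $\int u^2=-2\int y_1u\,X_1u$. This proves \eqref{Poincare}.

Next, $[X_1,X_2]=\varpi\,\partial_\varphi$ with $\varpi=\partial_{y_1}\alpha_2-\partial_{y_2}\alpha_1$, and $\varpi$ vanishes exactly where $\tau$ does. For any function $g(y_1,y_2)$ we have $[X_k,g\,\partial_\varphi]=(\partial_{y_k}g)\,\partial_\varphi$. If $\varpi\not\equiv0$, then by analyticity some derivative of $\varpi$ is nonzero at each point of the closed cross-section. So $B$ is twisted.

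If $\varpi\equiv0$, then $\alpha_k=\partial_{y_k}S_0$ for some function $S_0$, since the cross-section is simply connected. The map $S=\pm(\varphi-S_0)$ satisfies $X_1S=X_2S=0$ and $\nabla S\neq0$. With the right choice of sign, it has the properties required in Theorem \ref{thm:IP}.
\end{proof}

\end{document}
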